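\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{\arabic{enumi})}}

\newcommand{\caB}{\mathcal B}
\newcommand{\caF}{\mathcal F}
\newcommand{\caH}{\mathcal H}
\newcommand{\caK}{\mathcal K}
\newcommand{\caL}{\mathcal L}
\newcommand{\caR}{\mathcal R}
\newcommand{\caZ}{\mathcal Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\frh}{\mathfrak h}
\newcommand{\e}{\mathrm e}
\newcommand{\iu}{\mathrm i}
\renewcommand{\d}{\mathrm d}
\newcommand{\res}{{\mathrm R}}
\newcommand{\s}{{\mathrm s}}
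\newcommand{\ren}{{\mathrm{ren}}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sslim}{\mathop{\mathrm s^*\text{-}\mathrm{lim}}}
\newcommand{\tends}{\rightsquigarrow}
\let\la=\lambda \let\om=\omega \let\Ga=\Gamma \let\De=\Delta

\begin{document}
\begin{center}
{\large\bf Necessary and Sufficient Conditions for the\\
Extended Weak Coupling Limit of Pauli-Fierz Operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{15pt}
{\footnotesize\noindent{\bf Abstract:}
Derezi\'nski and De Roeck proved that the unitary dynamics of a finite
quantum system weakly coupled to free bosons converges to a quantum Langevin
dynamics, provided that the reservoir correlations are integrable in time. We
characterize the Pauli-Fierz operators for which this limit holds, with no
standing hypothesis on the reservoir or on the form factor. The criterion
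involves only second order perturbation theory: the golden rule rates exist,
the level shift operator exists, and the resonant creation of virtual boson
pairs vanishes. None of these conditions follows from the other two. They are
also equivalent to the reduced limits of Davies and D\"umcke taken together.
In particular, for a reservoir without eigenmodes and any square integrable
off-diagonal coupling, the limit holds for almost all values of the energy
levels.\par}
\vspace{15pt}

\section{Introduction}

Once an effective dynamics has been derived from some microscopic models, it
is natural to ask for exactly which models the derivation is valid. We answer
this question for the quantum Langevin dynamics that appears in the weak
coupling limit of a finite system interacting linearly with free bosons.

\subsection{Reduced and extended weak coupling limit}

Let $\caK$ be a finite dimensional Hilbert space. On
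$\caK\otimes\Ga_\s(\caH_\res)$ consider the Pauli-Fierz operator
\begin{equation}\label{PF}
H_\la=K+\d\Ga(H_\res)+\la\big(a^*(V)+a(V)\big).
\end{equation}
The reduced weak coupling limit, due to Davies \cite{Da}, describes the small
system at times of order $\la^{-2}$ by a quantum Markov semigroup. D\"umcke
\cite{Du} extended it to multitime correlations. Accardi, Frigerio and Lu
\cite{AFL} discovered that the unreduced dynamics has a limit as well.
Derezi\'nski and De Roeck \cite[Theorem 5.4]{DD} gave this fact the form
\begin{equation}\label{EWCL}
\sslim_{\la\downarrow0}\;
\e^{\iu\la^{-2}tZ_\ren}\,\Ga(J_\la)^*\,\e^{-\iu\la^{-2}tH_\la}\,\Ga(J_\la)=U_t,
\qquad t\in\bbR,
\end{equation}
and named it the \emph{extended weak coupling limit}. Here $U_t$ is a
Langevin-Schr\"odinger dynamics, $J_\la$ magnifies the reservoir energies near
the Bohr frequencies of $K$, and $Z_\ren$ removes the fast oscillations.

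Besides local regularity at the Bohr frequencies, their theorem requires
\begin{equation}\label{L1}
\int_0^\infty\big\|V^*(S\otimes1)\,\e^{-\iu t(K+H_\res)}V\big\|\,\d t<\infty,
\qquad S\in\caB(\caK).
\end{equation}
This allows one to estimate each Wick pairing in absolute value. It also
forces the coupling to have a spectral density that is continuous on the whole
line. Thus it excludes a sharp ultraviolet cutoff, a singular band edge, or a
single discrete mode, however far from resonance.

\subsection{A criterion of second order}

We prove that, for arbitrary $K$, $H_\res$ and $V$, the extended weak coupling
limit holds if and only if the following conditions are satisfied.
\begin{enumerate}
\item The spectral measure of each transition is differentiable at the Bohr
frequency of that transition.
\item The level shift operator exists as a boundary value of the resolvent.
\item The second order amplitude for emitting two bosons which are separately
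off resonance, but together conserve energy, vanishes.
\end{enumerate}
The first two conditions define the coefficients of the limit. The third has
no trace in the limiting equation, and it can fail even if $H_\res$ has purely
absolutely continuous spectrum. Under the local assumptions of \cite{DD} it
reduces to an algebraic condition on the eigenvectors of $H_\res$. If there
are no eigenvectors, then \eqref{L1} can be replaced by the mere existence of
the level shift operator.

\subsection{Comparison with previous results}

The derivations in \cite{Da,Du,AFL,DD}, and Gough's extension to scattering
interactions \cite{Go}, assume at least integrable correlations. For
Friedrichs Hamiltonians, where at most one excitation is present, resolvent
formulas replace this assumption \cite{DDF}; condition 3) has no counterpart
there. Later work obtains other conclusions from faster decay. Merkli
\cite{Me} approximates the reduced dynamics uniformly in time when
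correlations decay like $t^{-4}$. Reese \cite{Re} treats infinite dimensional
systems under exponential bounds on the $n$-point functions. We consider
neither rates nor infinite dimensional systems. To our knowledge, no
necessary and sufficient condition for \eqref{EWCL} was known.

The guiding idea of our proof comes from Lyons' theory of rough paths
\cite{Ly}: for a signal of Brownian regularity, the first two iterated
integrals control all the others. Noncommutative versions of this theory were
developed, for instance, in \cite{DS}. We show that for \eqref{PF} the second
iterated integral is in turn controlled by its action on the vacuum. The
resulting bound on the Dyson series needs no hypothesis, which is why it also
yields necessity. We further use an endpoint form of Young's estimate
\cite{Yo} and the integral of Marcinkiewicz \cite[Chapter I]{St}.

\subsection{Outline}

Sections \ref{sec:not} and \ref{sec:dil} fix the notation and recall the
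limiting dynamics. Section \ref{sec:PF} introduces the model and the three
conditions. The results are stated in Section \ref{sec:res} and proved in
Section \ref{sec:proofs}.

\section{Preliminaries and notation}\label{sec:not}

Scalar products are antilinear in the first argument, and tensor factors $1$
are usually omitted. For a Hilbert space $\caR$, let $\Ga_\s(\caR)$ be the
bosonic Fock space and $\Omega$ its vacuum. On $\caK\otimes\Ga_\s(\caR)$ we
write $P_N$ and $P_{\le N}$ for the projections on exactly and at most $N$
particles. We put $Iw:=w\otimes\Omega$ for $w\in\caK$. If
$R=\sum_jE_j\otimes|f_j\rangle\in\caB(\caK,\caK\otimes\caR)$, then
$a^*(R)=\sum_jE_j\otimes a^*(f_j)$ and $a(R)=\sum_jE_j^*\otimes a(f_j)$.

An operator $A$ on the finite particle vectors is \emph{of order $n$} if it
changes the number of particles by at most $n$ and
\[
\|A\|_n:=\sup_{N\ge0}\Big(\frac{N!}{(N+n)!}\Big)^{1/2}\|AP_{\le N}\|<\infty .
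\]
We have $\|AA'\|_{n+n'}\le\|A\|_n\|A'\|_{n'}$ and
\[
\|a^*(R)\|_1\le\|R\|,\qquad\|a(R)\|_1\le\|R\|,\qquad
\|\d\Ga(\Theta)\|_2\le\|\Theta\|.
\]
A \emph{pair creation operator} $A$ acts on $N$-particle vectors as
$\binom{N+2}2^{1/2}\Sym(y\otimes1)$, where $y=AI$ maps $\caK$ into the
two-particle space. It satisfies
\begin{equation}\label{pairnorm}
\|A\|_2\le\|AI\|,\qquad\|A^*\|_2\le\|AI\|.
\end{equation}

The letter $\De$ denotes a compact interval of length $|\De|$. The letter $m$
always denotes a power of $2$, and $\De_1,\dots,\De_m$ are the $m$ equal parts
of $\De$, from left to right. Constants $C$ may change from line to line.

\section{Dilations}\label{sec:dil}

By \emph{Langevin data} we mean a Hilbert space $\frh$ and operators
$\nu\in\caB(\caK,\caK\otimes\frh)$, $\Upsilon\in\caB(\caK)$ with
$\iu\Upsilon-\iu\Upsilon^*=\nu^*\nu$. Let $\caZ_\res=L^2(\bbR,\frh)$ and
$\caZ=\caK\otimes\Ga_\s(\caZ_\res)$, and let $Z_\res$ be multiplication by the
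variable $x\in\bbR$. The \emph{time representation} of $f\in\caZ_\res$ is
$\hat f(u)=(2\pi)^{-1/2}\int\e^{-\iu ux}f(x)\d x$. Thus
\[
\chi_\De(x):=(2\pi)^{-1/2}\int_\De\e^{\iu ux}\d u
\]
is represented by the indicator function of $\De$.

Let $e(f)=\exp(a^*(f))\Omega$. Fix $f,g$ with $\hat f,\hat g$ bounded. For an
operator $A$ on $\caZ$ define the following elements of $\caB(\caK)$:
\[
\langle A\rangle:=\e^{-\langle f|g\rangle}\langle e(f)|A|e(g)\rangle,\qquad
h(u):=\langle\hat f(u)|\nu+\nu^*|\hat g(u)\rangle .
\]
As $f,g$ vary, these symbols determine a bounded operator $A$. They are also
defined for operators of order $n$, and they converge if the operators
converge on finite particle vectors with bounded $\|\cdot\|_n$. An operator is
\emph{localized} in $\De$ if, in the time representation, it acts only on
$\caK\otimes\Ga_\s(L^2(\De,\frh))$. The symbol is multiplicative on products
of operators localized in non-overlapping intervals.

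We use the following result of Hudson and Parthasarathy \cite{HP} and Maassen
\cite{Ma}. Formula \eqref{symbol} is the series that defines $U_t$ in
\cite[Section 3.3]{DD}, evaluated between exponential vectors.

\begin{theorem}\label{thm:HP}
Given Langevin data, there is a strongly continuous unitary group $U_t$ on
$\caZ$ such that
$W(t,s):=\e^{\iu t\d\Ga(Z_\res)}U_{t-s}\e^{-\iu s\d\Ga(Z_\res)}$ is, for
$t\ge s$, localized in $[s,t]$, and its symbol is the time ordered exponential
\begin{equation}\label{symbol}
\langle W(t,s)\rangle=\mathrm T\exp\Big(-\iu\int_s^t(\Upsilon+h(u))\d u\Big).
\end{equation}
Moreover, $I^*W(t,0)^*SW(t,0)I=\e^{tL}(S)$ for $t\ge0$ and $S\in\caB(\caK)$,
where $L(S)=\iu\Upsilon^*S-\iu S\Upsilon+\nu^*S\nu$.
\end{theorem}

In particular $I^*W(t,s)I=\e^{-\iu(t-s)\Upsilon}$. The one-particle part of
$W(t,s)I$ is represented by
$-\iu1_{[s,t]}(u)\e^{-\iu(t-u)\Upsilon}\nu\e^{-\iu(u-s)\Upsilon}$, so that
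\begin{equation}\label{onepart}
P_1W(t,s)I=-\iu\chi_{[s,t]}\otimes\nu+O(|t-s|^{3/2}).
\end{equation}

\section{The Pauli-Fierz operator}\label{sec:PF}

\subsection{Definitions and conditions}

Throughout, $K$ is self-adjoint on the finite dimensional space $\caK$,
$H_\res$ is self-adjoint on $\caH_\res$, and
$V\in\caB(\caK,\caK\otimes\caH_\res)$. Put $H_0=K+\d\Ga(H_\res)$ and
\begin{gather*}
V(u):=\e^{\iu u(K+H_\res)}V\e^{-\iu uK},\qquad H^I(u):=a^*(V(u))+a(V(u)),\\
D_n([s,t]):=(-\iu)^n\int_{s<u_1<\dots<u_n<t}H^I(u_n)\cdots H^I(u_1)\,
\d u_1\cdots\d u_n,
\end{gather*}
with $D_0=1$. Clearly
\begin{equation}\label{trivial}
\|D_n(\De)\|_n\le(2\|V\||\De|)^n/n!.
\end{equation}
So the Dyson series converges on finite particle vectors. By
\cite[Section 6.1]{DD} it defines the unitary group generated by \eqref{PF}.
The rescaled dynamics in the interaction picture is
\[
W_\la(t,s):=\e^{\iu\la^{-2}tH_0}\e^{-\iu\la^{-2}(t-s)H_\la}
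\e^{-\iu\la^{-2}sH_0}.
\]
For $t\ge s$ it equals $\sum_nX_n^\la([s,t])$, where
$X_n^\la(\De):=\la^nD_n(\la^{-2}\De)$.

Let $1_k$, $k\in\spec K$, be the eigenprojections of $K$, and let
$\caF=\spec K-\spec K$ be the set of Bohr frequencies. For $\om\in\caF$ and
$\delta,\eta>0$ set
\begin{align*}
V_\om&:=\sum_{k-k'=\om}1_{k'}V1_k,\\
\Upsilon(\eta)&:=\sum_k1_kV^*(k+\iu\eta-H_0)^{-1}V1_k,\\
\Pi(\delta,\eta)&:=\sum_k\delta\,(k+\iu\delta-H_0)^{-1}a^*(V)\,
(k+\iu\eta-H_0)^{-1}V1_k .
\end{align*}
Our conditions are the following.
\begin{itemize}
\item[\bf(C1)] For all $\om\in\caF$ and $S\in\caB(\caK)$, the function
$x\mapsto V_\om^*\big(S\otimes1_{(-\infty,x]}(H_\res)\big)V_\om$ is
differentiable at $x=\om$. We denote its derivative by $\Phi_\om(S)/2\pi$.
\item[\bf(C2)] The limit $\Upsilon(0):=\lim_{\eta\downarrow0}\Upsilon(\eta)$
exists.
\item[\bf(C3)] $\|\Pi(\delta,\eta)\|\to0$ as $\eta\to0$ and $\delta/\eta\to0$.
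\end{itemize}

\subsection{Asymptotic space and scaling}

From now on Langevin data come with a decomposition
$\frh=\oplus_{\om\in\caF}\frh_\om$. Let $1_{\res_\om}$ be the projection onto
$L^2(\bbR,\frh_\om)$, and let
$Z_\ren:=K+\d\Ga\big(\sum_\om\om1_{\res_\om}\big)$. For a general $H_\res$
there is no canonical $J_\la$, so we allow every identification that has the
right effect on the free dynamics.

\begin{definition}
A \emph{scaling family} is a family of contractions
$J_\la:\caZ_\res\to\caH_\res$ such that, as $\la\downarrow0$,
$J_\la^*J_\la\to1$ strongly and
\begin{equation}\label{scaling}
\e^{-\iu\la^{-2}t(H_\res-\om)}J_\la f-J_\la\e^{-\iu tZ_\res}f\to0,
\qquad f\in L^2(\bbR,\frh_\om),\ \om\in\caF,\ t\in\bbR.
\end{equation}
The \emph{extended weak coupling limit holds} for given Langevin data and a
given scaling family if \eqref{EWCL} is true.
\end{definition}

The local hypotheses of \cite{DD}, needed only in Theorem \ref{thm:local},
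are as follows.

\begin{assumption}\label{ass}
The points $\om\in\caF$ have disjoint open neighbourhoods $O_\om$ such that
$\operatorname{Ran}1_{O_\om}(H_\res)\simeq L^2(O_\om,\frh_\om)$, with $H_\res$
acting as multiplication by the variable. There $V$ is given by a function
$v(x)\in\caB(\caK,\caK\otimes\frh_\om)$ which is continuous at $x=\om$.
\end{assumption}

Under this assumption the choice made in \cite{DD} is, in our conventions,
\begin{equation}\label{standard}
\nu=\sqrt{2\pi}\sum_{k,k'}1_{k'}v(k-k')1_k,\qquad
(J_\la f)(x)=\frac1\la f_\om\Big(\frac{x-\om}{\la^2}\Big),\quad x\in O_\om,
\end{equation}
where $f_\om=1_{\res_\om}f$ and $J_\la f$ has no other components. This is a
scaling family.

\section{Results}\label{sec:res}

We begin with the estimate on which everything rests. For $0<\tau\le\infty$ let
\[
M(\tau):=\sup_{0<t<\tau}t^{-1}\|D_2([0,t])I\|.
\]

\begin{theorem}\label{thm:dyson}
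There is $C_0\ge1$, depending only on $\dim\caK$, such that for all $n,N$ and
$|\De|\le\tau<\infty$,
\[
\|D_n(\De)P_{\le N}\|\le2^{N/2}\big(C_0M(\tau)|\De|\big)^{n/2}.
\]
\end{theorem}

The main result is the following characterization.

\begin{theorem}\label{thm:main}
For arbitrary $K$, $H_\res$ and $V$ the following statements are equivalent.
\begin{enumerate}
\item The extended weak coupling limit holds for some Langevin data and some
scaling family.
\item There are $\Upsilon\in\caB(\caK)$ and a linear map $L$ on $\caB(\caK)$
such that, for all $s,t\ge0$ and $S\in\caB(\caK)$,
\begin{align}
\lim_{\la\downarrow0}I^*W_\la(t,0)^*SW_\la(t,0)I&=\e^{tL}(S),\label{davies}\\
\lim_{\la\downarrow0}I^*W_\la(t,0)SW_\la(0,-s)I&=
\e^{-\iu t\Upsilon}S\e^{-\iu s\Upsilon}.\label{duemcke}
\end{align}
\item \textup{(C1)} holds, and there is $\Upsilon\in\caB(\caK)$ such that
\begin{equation}\label{decay}
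\lim_{\la\downarrow0}I^*W_\la(t,0)I=\e^{-\iu t\Upsilon},\qquad t\ge0.
\end{equation}
\item \textup{(C1)}, \textup{(C2)} and \textup{(C3)} hold.
\end{enumerate}
Suppose that they are true. Then the limit holds for given data
$(\frh,\nu,\Upsilon)$ and a given scaling family $J_\la$ if and only if
$\Upsilon=\Upsilon(0)$ and, for every $\De$,
\begin{equation}\label{adapted}
\lim_{\la\downarrow0}\Big\|\la\int_{\la^{-2}\De}V(u)\d u
-J_\la(\chi_\De\otimes\nu)\Big\|=0 .
\end{equation}
In that case $\nu^*S\nu=\sum_\om\Phi_\om(S)$, and both \eqref{EWCL} and
\[
\sslim_{\la\downarrow0}\;\Ga(J_\la)^*W_\la(t,s)\Ga(J_\la)=W(t,s)
\]
hold uniformly for times in compact sets.
\end{theorem}

In the setting of \cite{DD} the criterion becomes explicit. For
$f\in\caH_\res$ write $V_f:=(1\otimes\langle f|)V\in\caB(\caK)$.

\begin{theorem}\label{thm:local}
Suppose Assumption \ref{ass}. Then \textup{(C1)} holds, and \textup{(C3)} is
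equivalent to
\begin{equation}\label{eigen}
1_{k'}\Big(V_{f'}(k-\epsilon-K)^{-1}V_f+V_f(k-\epsilon'-K)^{-1}V_{f'}\Big)1_k=0
\end{equation}
for all $k,k'\in\spec K$ and all eigenvectors $H_\res f=\epsilon f$,
$H_\res f'=\epsilon'f'$ with $\epsilon+\epsilon'=k-k'$. With $\nu$ and $J_\la$
as in \eqref{standard}, the limit \eqref{EWCL} holds for some $\Upsilon$ if
and only if \textup{(C2)} and \eqref{eigen} hold, and then
$\Upsilon=\Upsilon(0)$.
\end{theorem}

\begin{remark}
The inverses in \eqref{eigen} exist, since under Assumption \ref{ass} no
eigenvalue of $H_\res$ lies in $\caF$. Condition \eqref{L1} implies (C2), and
it implies $V_f=0$ for every eigenvector $f$. Hence Theorem \ref{thm:local}
contains the main theorem of \cite{DD}.
\end{remark}

For typical energy levels no regularity at nonzero frequencies is needed. The
frequency $0$ is special because it belongs to $\caF$ for every $K$.

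\begin{theorem}\label{thm:ae}
Fix $H_\res$, $V$ and mutually orthogonal projections $p_1,\dots,p_d$ on
$\caK$ with sum $1$. Let $V_0=\sum_ap_aVp_a$, and assume that
\begin{enumerate}
\item the measures $V_0^*(S\otimes1_{\d x}(H_\res))V_0$, $S\in\caB(\caK)$,
have H\"older continuous densities near $0$ (for example, $V_0=0$);
\item there is no $\epsilon\in\bbR$ such that both $\epsilon$ and $-\epsilon$
are eigenvalues of $H_\res$.
\end{enumerate}
Then the statements of Theorem \ref{thm:main} are true for $K=\sum_ak_ap_a$
and Lebesgue almost every $(k_1,\dots,k_d)\in\bbR^d$.
\end{theorem}

For instance, the spin-boson model $K=k\sigma_z$,
$V=\sigma_x\otimes|\phi\rangle$, with $H_\res\ge0$ injective and
$\phi\in\caH_\res$ arbitrary, has an extended weak coupling limit for almost
every $k$.

\begin{proposition}\label{prop:ex}
Each of \textup{(C1)}, \textup{(C2)}, \textup{(C3)} can fail while the other
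two hold, with $H_\res$ purely absolutely continuous.
\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Decomposition of interaction}

Choose an orthonormal basis of $\caK$ with $Kw_p=k_pw_p$. For $j=(q,p)$ put
\[
E_j=|w_q\rangle\langle w_p|,\qquad\om_j=k_p-k_q,\qquad
\phi_j=(\langle w_q|\otimes1)Vw_p .
\]
Then $V(u)=\sum_jE_j\otimes|\phi_j(u)\rangle$, where
$\phi_j(u):=\e^{\iu u(H_\res-\om_j)}\phi_j$. Note that a map
$S\mapsto\sum_{ij}\gamma_{ij}E_i^*SE_j$ determines the numbers $\gamma_{ij}$.
Let
\[
F(\De):=\int_\De V(u)\d u=\sum_jE_j\otimes|F_j(\De)\rangle,\qquad
F^\la(\De):=\la F(\la^{-2}\De),
\]
and define $F_j^\la$ in the same way. If $\mu_j$ is the spectral measure of
$H_\res-\om_j$ in the vector $\phi_j$, then
\begin{equation}\label{Fnorm}
\|F_j(\De)\|^2=\int4x^{-2}\sin^2(|\De|x/2)\,\mu_j(\d x).
\end{equation}
We shall often have the \emph{linear bound}
\begin{equation}\label{linear}
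\mu_j([-r,r])\le Cr\qquad\text{for all $j$ and all }r>0 .
\end{equation}
It follows from (C1), because $\mu_j$ is finite. It implies
$\int_{|x|>r}x^{-2}\mu_j(\d x)\le C/r$ and $\|F(\De)\|^2\le C|\De|$.

A bounded family $f_\la\in\caH_\res$ is \emph{resonant at} $\om\in\caF$ if
\[
\lim_{R\to\infty}\limsup_{\la\downarrow0}
\big\|f_\la-1_{(0,R\la^2]}(|H_\res-\om|)f_\la\big\|=0,
\]
and \emph{resonant} if it is a finite sum of such families. Under
\eqref{linear}, $F_j^\la(\De)$ is resonant at $\om_j$.

For $f,g\in\caH_\res$, let $Q_\De(f,g)$ stand for any of the integrals
$\iint_{u,v\in\De,\,u<v}\alpha(u)\beta(v)\d u\d v$ in which one of
$\alpha,\beta$ is $\langle f|\phi_j(\cdot)\rangle$ or its complex conjugate,
and the other is $\langle g|\phi_i(\cdot)\rangle$ or its complex conjugate.
Put $Q^\la_\De:=\la^2Q_{\la^{-2}\De}$. For $\rho>0$ define the seminorm
\[
B(f,\rho):=\max_j\Big(\sum_{n\ge1}\frac{2^n}\rho
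\sup_{|\De|=2^{-n}\rho}|\langle f|F_j(\De)\rangle|^2\Big)^{1/2}.
\]

\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item $|Q_\De(f,g)|\le|\De|\,B(f,|\De|)\,B(g,|\De|)$.
\item If $\mu_j([-r,r])\le4Mr$ for all $j$ and $r\ge1/\rho$, then
$B(f,\rho)\le C\sqrt M\|f\|$ with an absolute constant $C$.
\item Assume \eqref{linear}, and let $f_\la$ be resonant. Then
\[
\lim_{m\to\infty}\limsup_{\la\downarrow0}\sup_{\|g\|\le1}
\sum_{l=1}^m|Q^\la_{\De_l}(f_\la,g)|=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1) Up to a null set, the triangle $u<v$ is a disjoint union of squares, with
$2^{n-1}$ squares of side $2^{-n}|\De|$ for each $n\ge1$. The integral over a
square factorizes. Apply the Schwarz inequality to the sum over $n$.

2) Let $q_0$ be the spectral projection of $|H_\res-\om_j|$ on $[0,1/\rho]$,
and let $q_l$, $l\ge1$, be the one on $(2^{l-1}/\rho,2^l/\rho]$. If
$|\De|=2^{-n}\rho$, then
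\[
\|q_lF_j(\De)\|\le\min(2^{-n}\rho,\,4\cdot2^{-l}\rho)\,(4M2^l/\rho)^{1/2}
\le8\,(M|\De|)^{1/2}\,2^{-|n-l|/2}.
\]
Hence $|\De|^{-1/2}|\langle f|F_j(\De)\rangle|\le
8\sqrt M\sum_l2^{-|n-l|/2}\|q_lf\|$. Convolution with a summable sequence is
bounded on $\ell^2$, and $\sum_l\|q_lf\|^2=\|f\|^2$.

3) By 1) and 2), the sum is at most $C|\De|B(f_\la,\rho)$ with
$\rho=|\De|/(m\la^2)$. By 2) we may assume that $\|f_\la\|\le1$ and that
$f_\la$ is in the range of $q=1_{(0,R\la^2]}(|H_\res-\om|)$, with $\om$ and
$R$ fixed. Let $|\De'|=r$. If $\om_j=\om$, then
\[
r^{-1}|\langle f_\la|F_j(\De')\rangle|^2\le r\|q\phi_j\|^2\le CR\la^2r,
\]
and the sum over $r=2^{-n}\rho$ is at most $CR|\De|/m$. If $\om_j\ne\om$ and
$\la$ is small, the same quantity is at most $\|q\phi_j\|^2\min(r,C/r)$. Its
sum is at most $C\|q\phi_j\|^2$. This tends to $0$ with $\la$, since the sets
$(0,R\la^2]$ decrease to the empty set.
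\end{proof}

\subsection{Proof of Theorem \ref{thm:dyson} -- bound on the Dyson series}

Directly from the definition,
\begin{gather}
D_n([s,t])=\sum_{p=0}^nD_p([u,t])D_{n-p}([s,u]),\qquad s\le u\le t,
\label{chen}\\
D_n(\De+a)=\e^{\iu aH_0}D_n(\De)\e^{-\iu aH_0}.\label{cov}
\end{gather}
Write $M=M(\tau)$ and let $|\De|\le\tau$. By \eqref{cov} and continuity,
$\|D_2(\De)I\|\le M|\De|$.

\emph{First order.} We have $D_1=-\iu(a^*(F)+a(F))$ and $D_2+D_2^*=D_1^2$.
Therefore $F^*F=-I^*(D_2+D_2^*)I$, and
\[
\|F(\De)\|^2\le2M|\De|,\qquad\|D_1(\De)\|_1\le2(2M|\De|)^{1/2}.
\]
The integrand in \eqref{Fnorm} is at least $|\De|^2/2$ for $|x|\le1/|\De|$.
Hence
\begin{equation}\label{mubound}
\mu_j([-r,r])\le4Mr,\qquad r\ge1/\tau .
\end{equation}

\emph{Second order.} Wick ordering gives
\begin{equation}\label{wick}
D_2(\De)=c(\De)+D^+(\De)+D^0(\De)+D^-(\De).
\end{equation}
Here $c(\De)=I^*D_2(\De)I$ and, with integrals over $u<v$ in $\De$,
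\begin{align*}
D^+&=-\iint a^*(V(v))a^*(V(u)),\qquad D^-=-\iint a(V(v))a(V(u)),\\
D^0&=-\sum_{i,j}\iint\Big(E_iE_j^*\otimes a^*(\phi_i(v))a(\phi_j(u))
+E_i^*E_j\otimes a^*(\phi_j(u))a(\phi_i(v))\Big).
\end{align*}
We put $y(\De):=D^+(\De)I=P_2D_2(\De)I$ and note that
\begin{equation}\label{adj}
D^-(\De)^*=-D^+(\De)-a^*(F(\De))^2 .
\end{equation}
By \eqref{pairnorm}, the terms $c$, $D^+$, $D^-$ have
$\|\cdot\|_2\le CM|\De|$. Each term of $D^0$ is a matrix tensored with
$\d\Ga(\Theta)$, where $\langle g|\Theta f\rangle$ is of the form
$Q_\De(f,g)$. Lemma \ref{lem:Q} and \eqref{mubound} give
$\|\Theta\|\le CM|\De|$. Thus $\|D_2(\De)\|_2\le CM|\De|$, where $C$ depends
only on $\dim\caK$.

\emph{Higher orders.} This step is a version of Lyons' extension theorem. By
\eqref{trivial}, the numbers
\[
d_n:=\sqrt{n!}\,\sup_{|\De|\le\tau}|\De|^{-n/2}\|D_n(\De)\|_n
\]
are finite. Use \eqref{chen} at the midpoint of $\De$. Since
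$\binom np\le2^n$, we get
\[
d_n\le2^{1-n/2}d_n+\sum_{p=1}^{n-1}2^{-n/2}\binom np^{1/2}d_pd_{n-p}
\le2^{1-n/2}d_n+\sum_{p=1}^{n-1}d_pd_{n-p}.
\]
For $n\ge3$ this yields $d_n\le4\sum_{p=1}^{n-1}d_pd_{n-p}$. Take $b=C\sqrt M$
with $4d_1\le b$ and $4d_2\le b^2$. By induction, $4d_n$ is at most $b^n$
times the Catalan number $\frac1n\binom{2n-2}{n-1}$. So $d_n\le(4b)^n$.
Finally,
\[
\|D_n(\De)P_{\le N}\|\le\binom{N+n}n^{1/2}d_n|\De|^{n/2}
\le2^{N/2}(32b^2|\De|)^{n/2}.
\]
This proves the theorem. \qed

\medskip
Iterating \eqref{chen}, we write $D_n(\De)$ as the sum of the products
$D_{n_m}(\De_m)\cdots D_{n_1}(\De_1)$ with $n_1+\dots+n_m=n$. Let
$D_{n,m}(\De)$ be the part of this sum in which all $n_l\le2$, and let
$X^\la_{n,m}(\De):=\la^nD_{n,m}(\la^{-2}\De)$.

\begin{lemma}\label{lem:euler}
If $M(\infty)<\infty$, then
$\|X^\la_n(\De)-X^\la_{n,m}(\De)\|_n\le C_n|\De|^{n/2}m^{-1/2}$ for all $\la$,
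$\De$ and $m$.
\end{lemma}

\begin{proof}
By scaling we may take $\la=1$. Put
$e_n(m)=\sup_\De|\De|^{-n/2}\|D_n(\De)-D_{n,m}(\De)\|_n$. Then $e_n(m)=0$ for
$n\le2$, and $e_n(1)<\infty$ by Theorem \ref{thm:dyson}. If $\De',\De''$ are
the left and right halves of $\De$, then
$D_{n,2m}(\De)=\sum_pD_{p,m}(\De'')D_{n-p,m}(\De')$. Compare this with
\eqref{chen}. Assuming the lemma for lower orders, we obtain
\[
e_n(2m)\le2^{1-n/2}e_n(m)+C_n\sum_{p<n}e_p(m).
\]
For $n=3$ the last sum vanishes and the factor is $2^{-1/2}$. For $n\ge4$ the
sum is $O(m^{-1/2})$ and the factor is at most $1/2$. In both cases
$e_n(m)=O(m^{-1/2})$.
\end{proof}

\subsection{Time dependent form of the conditions}

\begin{lemma}\label{lem:C1}
Assume \eqref{linear}. Then \textup{(C1)} holds if and only if there are
numbers $\gamma_{ij}$ such that, for all $\De,\De'$,
\begin{equation}\label{white}
\lim_{\la\downarrow0}\langle F_i^\la(\De)|F_j^\la(\De')\rangle
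=\gamma_{ij}|\De\cap\De'| .
\end{equation}
In that case $\sum_\om\Phi_\om(S)=\sum_{ij}\gamma_{ij}E_i^*SE_j$. For
$\om_i\ne\om_j$, \eqref{white} always holds with $\gamma_{ij}=0$.
\end{lemma}

\begin{proof}
Families resonant at different frequencies are asymptotically orthogonal,
which gives the last claim. For $\om_i=\om_j$ define
\[
\mu^\la_{ij}(A):=\la^{-2}\langle\phi_i|1_{\la^2A}(H_\res-\om_j)\phi_j\rangle .
\]
By polarization, (C1) is equivalent to the vague convergence of each
$\mu_{ij}^\la$ to a multiple $\gamma_{ij}\d x/2\pi$ of the Lebesgue measure,
and then the formula for $\sum_\om\Phi_\om$ holds. Moreover,
\[
\langle F_i^\la(\De)|F_j^\la(\De')\rangle
=2\pi\int\overline{\chi_\De}\,\chi_{\De'}\,\d\mu_{ij}^\la .
\]
The integrand is $O(x^{-2})$, and $|\mu_{ij}^\la|([-r,r])\le Cr$. So the
measures are vaguely precompact, and vague limits can be taken in the
integral. Hence (C1) implies \eqref{white}.

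Conversely, assume \eqref{white}, and let $\sigma$ be a vague limit point.
Taking $\De'=\De+a$, $a\in\bbR$, we see that the finite measure
$|\chi_\De|^2(2\pi\,\d\sigma-\gamma_{ij}\d x)$ has zero Fourier transform. The
functions $\chi_\De$ have no common zero, so $\sigma=\gamma_{ij}\d x/2\pi$.
\end{proof}

\begin{lemma}\label{lem:C2}
Assume \textup{(C1)}. Then $t^{-1}c([0,t])+\iu\Upsilon(1/t)\to0$ as
$t\to\infty$. If \textup{(C2)} holds too, then
\begin{equation}\label{clim}
\lim_{\la\downarrow0}I^*X_2^\la(\De)I=-\iu|\De|\Upsilon(0),\qquad
\iu\Upsilon(0)-\iu\Upsilon(0)^*=\sum_\om\Phi_\om(1).
\end{equation}
\end{lemma}

\begin{proof}
We have $c([0,t])=-\sum_{ij}E_i^*E_j\iint_{0<u<v<t}
\langle\phi_i(v)|\phi_j(u)\rangle$. If $\om_i\ne\om_j$, we integrate first
with $v-u$ fixed. The double integral becomes
\[
\frac{\e^{\iu t(\om_i-\om_j)}\langle\phi_i|F_j([-t,0])\rangle
-\langle F_i([0,t])|\phi_j\rangle}{\iu(\om_i-\om_j)}=O(t^{1/2}).
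\]
The remaining terms of $t^{-1}c([0,t])+\iu\Upsilon(1/t)$ add up to
$\sum_{\om_i=\om_j}E_i^*E_j\int\kappa\,\d\mu_{ij}^\la$, where $\la^2=1/t$ and
\[
\kappa(x)=\int_0^\infty\big(\e^{-s}-(1-s)_+\big)\e^{-\iu sx}\d s .
\]
The function $\kappa$ is continuous and $O(x^{-2})$, and $\int\kappa\,\d x=0$
by Fourier inversion. Hence these terms tend to $0$. The first formula in
\eqref{clim} follows from \eqref{cov}, as $\Upsilon(0)$ commutes with $K$. The
second follows from $F^*F=-(c+c^*)$ and \eqref{white}.
\end{proof}

\begin{lemma}\label{lem:C3}
Assume \textup{(C1)}. Then \textup{(C3)} holds if and only if
$\sup_{t>0}t^{-1}\|y([0,t])\|<\infty$ and
\begin{equation}\label{nopairs}
\lim_{m\to\infty}\limsup_{r\to\infty}\frac1{mr}
\Big\|\sum_{l=0}^{m-1}y([lr,(l+1)r])\Big\|=0 .
\end{equation}
\end{lemma}

\begin{proof}
In this proof, maps from $\caK$ to $\caK\otimes\Ga_\s(\caH_\res)$ carry the
Hilbert-Schmidt norm, which is equivalent to the operator norm. Let $\caL$ be
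the self-adjoint operator on these maps defined by
$\e^{\iu t\caL}A=\e^{\iu tH_0}A\e^{-\iu tK}$. Put $\eta=1/r$ and
\begin{gather*}
G(v):=\int_{-\infty}^v\e^{-\eta(v-u)}V(u)\d u
=\eta\int_0^\infty\e^{-\eta a}F([v-a,v])\d a,\\
\Psi:=a^*(V)G(0),\qquad Y(T):=\int_0^T\e^{\iu v\caL}\Psi\,\d v .
\end{gather*}
Then $\|G(v)\|\le C\sqrt r$ and $a^*(V(v))G(v)=\e^{\iu v\caL}\Psi$. Since
$G(0)=\iu(\iu\eta-\caL)^{-1}V$,
\begin{equation}\label{Pinorm}
\|\Pi(\delta,\eta)\|=\|\delta(\delta-\iu\caL)^{-1}\Psi\|
=\Big\|\delta^2\int_0^\infty\e^{-\delta T}Y(T)\d T\Big\| .
\end{equation}
We have $y([s,t])=-\int_s^ta^*(V(v))F([s,v])\d v$. From $G'=V-\eta G$ we get
$F([s,v])=G(v)-G(s)+\eta\int_s^vG(u)\d u$. Therefore
\begin{align}
y([s,t])&=-\big(Y(t)-Y(s)\big)+\Xi(s,t),\label{yY}\\
\Xi(s,t)&:=a^*(F([s,t]))G(s)-\eta\int_s^ta^*(F([u,t]))G(u)\d u,\nonumber
\end{align}
and $\|\Xi(s,t)\|\le Cr$ if $t-s\le r$.

Let $\Xi_l=r^{-1}\Xi(lr,(l+1)r)$ and $\la^2=1/r$. Then $\Xi_l$ is an integral
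of maps $a^*(F^\la(\De'))F^\la(\De'')$ with $\De'\subset[l,l+1]$ and
$\De''\subset(-\infty,l+1]$. The integral is taken with respect to a finite
signed measure which does not depend on $r$ and integrates $|\De''|^{1/2}$. If
$l<l'$, every Wick pairing in $\langle\Xi_l|\Xi_{l'}\rangle$ couples a
subinterval of $[l',l'+1]$ to a subinterval of $(-\infty,l+1]$. By
\eqref{white} and dominated convergence,
$\langle\Xi_l|\Xi_{l'}\rangle\to0$. It follows that
$\limsup_r\|\sum_{l<m}\Xi_l\|\le C\sqrt m$. By \eqref{yY}, condition
\eqref{nopairs} is thus equivalent to
\begin{equation}\label{Ysmall}
\lim_{m\to\infty}\limsup_{r\to\infty}\,(mr)^{-1}\|Y(mr)\|=0 .
\end{equation}

Assume (C3). The inequality
$|T^{-1}\int_0^T\e^{\iu vx}\d v|\le3|1-\iu Tx|^{-1}$ gives
$T^{-1}\|Y(T)\|\le3\|\Pi(1/T,\eta)\|$, and \eqref{Ysmall} follows. By
\eqref{Pinorm}, $\|\Pi(\eta,\eta)\|\le m\|\Pi(\eta/m,\eta)\|$. For one large
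$m$ the right side is bounded as $\eta\to0$. Hence
$\|y([0,r])\|\le\|Y(r)\|+Cr\le Cr$ for large $r$. For bounded $r$ use
\eqref{trivial}.

Conversely, assume the two conditions of the lemma. By \eqref{yY},
$\|Y(T)\|\le Cr$ for $T\le r$. Given $\varepsilon>0$, choose $m$ such that
$\|Y(mr)\|\le\varepsilon mr$ for all large $r$. The function
$T\mapsto\|Y(T)\|$ is subadditive, so $\|Y(T)\|\le\varepsilon T+Cmr$ for all
$T$. By \eqref{Pinorm}, $\|\Pi(\delta,\eta)\|\le\varepsilon+Cm\delta/\eta$ for
small $\eta$. This is (C3).
\end{proof}

\subsection{Convergence along a scaling family}\label{sec:conv}

Fix Langevin data and a scaling family. Let $f\in L^2(\bbR,\frh_\om)$. By
\eqref{scaling} and L\'evy's continuity theorem, the spectral measure of
$\la^{-2}(H_\res-\om)$ in the vector $J_\la f$ converges weakly to
$\|f(x)\|^2\d x$. Consequently $J_\la f$ is resonant at $\om$, and
\eqref{scaling} is locally uniform in $t$. After second quantization,
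\begin{equation}\label{free}
\e^{\iu\la^{-2}tH_0}\Ga(J_\la)\e^{-\iu\la^{-2}tZ_\ren}
-\Ga(J_\la)\e^{\iu t\d\Ga(Z_\res)}\to0
\end{equation}
strongly, and locally uniformly in $t$.

We write $A_\la\tends A$ if
$\|A_\la\Ga(J_\la)\psi-\Ga(J_\la)A\psi\|\to0$ for every finite particle vector
$\psi\in\caZ$. Since $\|\Ga(J_\la)\psi\|\to\|\psi\|$, the following rules are
immediate.
\begin{itemize}
\item[(a)] The limit inherits all bounds on $\|A_\la P_{\le N}\|$. The
relation $\tends$ respects products of uniformly bounded operators, and
products of operators of finite order with uniformly bounded norms.
\item[(b)] Suppose that $A_{\la,m}\tends A_m$ for each $m$, and that
\[
\lim_m\limsup_\la\|(A_\la-A_{\la,m})\Ga(J_\la)\psi\|=0
\]
for all finite particle $\psi$. Then $A\psi:=\lim_mA_m\psi$ exists and
$A_\la\tends A$.
\item[(c)] If $A_\la$ and $A$ are unitary, then $A_\la\tends A$ if and only if
$\Ga(J_\la)^*A_\la\Ga(J_\la)\to A$ weakly.
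\end{itemize}
Contractions that converge weakly to a unitary operator converge $*$-strongly.
By \eqref{free}, the operator on the left of \eqref{EWCL} differs from
$\e^{-\iu t\d\Ga(Z_\res)}\Ga(J_\la)^*W_\la(t,0)\Ga(J_\la)$ by a term that
tends weakly to $0$. As $W_\la(t,s)=W_\la(t,0)W_\la(s,0)^*$, we conclude that
\eqref{EWCL} is equivalent to
\begin{equation}\label{goal}
W_\la(t,s)\tends W(t,s),\qquad s,t\in\bbR .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main} -- sufficiency}

Assume (C1), (C2) and (C3). By Lemmas \ref{lem:C2} and \ref{lem:C3},
$M:=M(\infty)<\infty$. Hence Theorem \ref{thm:dyson} gives
\begin{equation}\label{Xbound}
\|X_n^\la(\De)P_{\le N}\|\le2^{N/2}(C_0M|\De|)^{n/2}
\qquad\text{for all }\la,\ \De .
\end{equation}

\emph{Step 1: data and a scaling family satisfying \eqref{adapted} exist.}
The matrix $\gamma$ is positive semidefinite. Let $\frh_\om$ be spanned by
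vectors $b_j$, $\om_j=\om$, with $\langle b_i|b_j\rangle=\gamma_{ij}$. Put
$\nu=\sum_jE_j\otimes|b_j\rangle$ and $\Upsilon=\Upsilon(0)$. By
\eqref{clim}, these are Langevin data.

If $\frh=\{0\}$, take $J_\la=0$. Otherwise choose an orthonormal basis $(f_n)$
of $\caZ_\res$ consisting of finite linear combinations of vectors
$\chi_\De\otimes b_j$. Let $f_n^\la$ be the same combinations of the vectors
$F_j^\la(\De)$. By \eqref{white},
$\langle f_n^\la|f_{n'}^\la\rangle\to\delta_{nn'}$. Let $n(\la)\to\infty$
sufficiently slowly. Define $J_\la f_n$ for $n\le n(\la)$ by applying the
Gram-Schmidt procedure to the $f_n^\la$, and put $J_\la f_n=0$ for
$n>n(\la)$. Then $J_\la$ is a partial isometry, $J_\la^*J_\la\to1$, and
$J_\la f_n-f_n^\la\to0$. By \eqref{white} again,
\begin{equation}\label{weakJ}
J_\la^*F_j^\la(\De)\to\chi_\De\otimes b_j\ \text{ weakly},\qquad
\|F_j^\la(\De)\|\to\|\chi_\De\otimes b_j\| .
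\end{equation}
Expanding the square of the norm, we obtain \eqref{adapted}. Finally,
\eqref{scaling} follows from \eqref{adapted}, density, and the identities
\[
\e^{-\iu\la^{-2}t(H_\res-\om_j)}F_j^\la(\De)=F_j^\la(\De-t),\qquad
\e^{-\iu tZ_\res}\chi_\De=\chi_{\De-t}.
\]

In the remaining steps we take \emph{any} data and scaling family with
$\Upsilon=\Upsilon(0)$ and \eqref{adapted}. Note that then
$\nu^*S\nu=\lim_\la F^\la([0,1])^*SF^\la([0,1])=\sum_\om\Phi_\om(S)$.

\emph{Step 2: the first two orders.}
We have $a^*(J_\la f)\Ga(J_\la)=\Ga(J_\la)a^*(f)$ and
$a(J_\la f)\Ga(J_\la)=\Ga(J_\la)a(J_\la^*J_\la f)$. So \eqref{adapted} gives
\[
X_1^\la(\De)\tends X_1(\De):=
-\iu\big(a^*(\chi_\De\otimes\nu)+a(\chi_\De\otimes\nu)\big).
\]
By \eqref{chen} and \eqref{wick},
\[
X_2^\la(\De)=\sum_{l<l'}X_1^\la(\De_{l'})X_1^\la(\De_l)
+\sum_lI^*X_2^\la(\De_l)I+A^+_{\la,m}+A^0_{\la,m}+A^-_{\la,m},
\]
where $A^\sharp_{\la,m}=\la^2\sum_lD^\sharp(\la^{-2}\De_l)$. The norms
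$\|A^\sharp_{\la,m}\|_2$ are at most $CM|\De|$. We claim that
\begin{equation}\label{negl}
\lim_m\limsup_\la\|A^\sharp_{\la,m}\Ga(J_\la)\psi\|=0
\end{equation}
for every finite particle vector $\psi$.

For $\sharp=+$ this follows from \eqref{pairnorm}, \eqref{cov} and
\eqref{nopairs}. For $\sharp=-$ we use in addition \eqref{adj} and
\[
\limsup_\la\Big\|\sum_la^*(F^\la(\De_l))^2I\Big\|\le Cm^{-1/2}.
\]
The latter holds because the summands are $O(1/m)$ and, by \eqref{white},
asymptotically orthogonal. The operator $A^0_{\la,m}$ is a finite sum of
matrices tensored with operators $\d\Ga(\Theta_{\la,m})$, where
$\langle g|\Theta_{\la,m}f\rangle=\sum_lQ^\la_{\De_l}(f,g)$. Since $J_\la f$
is resonant, Lemma \ref{lem:Q} 3) gives
$\lim_m\limsup_\la\|\Theta_{\la,m}J_\la f\|=0$ for $f\in\caZ_\res$. This
proves \eqref{negl} for $\psi=w\otimes a^*(f_1)\cdots a^*(f_N)\Omega$, and
then for all finite particle $\psi$ by density.

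Rule (b) and \eqref{clim} now yield
\begin{equation}\label{X2}
X_2^\la(\De)\tends X_2(\De):=-\iu|\De|\Upsilon
+\lim_m\sum_{l<l'}X_1(\De_{l'})X_1(\De_l).
\end{equation}
The sums in \eqref{X2} equal $X_2(\De)-\sum_lX_2(\De_l)$, so they are bounded
in $\|\cdot\|_2$.

\emph{Step 3: all orders.}
By rule (a), $X^\la_{n,m}(\De)\tends X_{n,m}(\De)$, where $X_{n,m}$ is built
in the same way from $X_1$ and $X_2$. By Lemma \ref{lem:euler} and rule (b),
$X_n^\la(\De)\tends X_n(\De):=\lim_mX_{n,m}(\De)$, and the approximants are
bounded in $\|\cdot\|_n$. Let $\De=[s,t]$ with $C_0M|\De|<1$. By
\eqref{Xbound} we can sum over $n$, and
\[
W_\la(t,s)\tends\widetilde W:=\sum_nX_n(\De).
\]
The operator $\widetilde W$ extends to an isometry. The $X_n$ satisfy
\eqref{Xbound}, so the series converges on exponential vectors as well.

\emph{Step 4: identification of the limit.}
The operators $X_1(\De)$ and $X_2(\De)$ are localized in $\De$. We have
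$\langle X_1(\De)\rangle=-\iu\int_\De h$, and \eqref{X2} gives
$\langle X_2(\De)\rangle=-\iu|\De|\Upsilon+O(|\De|^2)$. Therefore, for
$z\in\bbC$, the polynomial $\sum_nz^n\langle X_{n,m}(\De)\rangle$ is the time
ordered product of the matrices
\[
1-\iu\int_{\De_l}\big(zh(u)+z^2\Upsilon\big)\d u+z^2O(m^{-2}),
\qquad l=1,\dots,m .
\]
As $m\to\infty$ it converges to
$\mathrm T\exp(-\iu\int_\De(zh+z^2\Upsilon))$, locally uniformly in $z$. Hence
the $\langle X_n(\De)\rangle$ are the Taylor coefficients of this entire
function. Setting $z=1$ and comparing with \eqref{symbol}, we get
$\widetilde W=W(t,s)$. Products and adjoints give \eqref{goal} for all $s,t$.

If $t_\la\to t$, then $W_\la(t_\la,t)\tends1$ by \eqref{Xbound}. Thus
$W_\la(t_\la,s_\la)\tends W(t,s)$ whenever $t_\la\to t$ and $s_\la\to s$.
Together with \eqref{free}, this is the asserted local uniformity. We have
proved 4)$\Rightarrow$1) and the sufficiency in the second part of the
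theorem.

\subsection{Proof of Theorem \ref{thm:main} -- necessity}

The implication 1)$\Rightarrow$2) follows from \eqref{goal}, rule (a) and
Theorem \ref{thm:HP}. For the other implications we first recover a bound on
the second order term from the behaviour of the full dynamics.

\begin{lemma}\label{lem:tight}
If \eqref{decay} holds for some $\Upsilon$, then $M(\infty)<\infty$.
\end{lemma}

\begin{proof}
Let $Kw=kw$, $\|w\|=1$. Then
$\langle Iw|W_\la(t,0)Iw\rangle=\langle Iw|\e^{-\iu t\la^{-2}(H_\la-k)}Iw\rangle$
is a characteristic function of $t$. It converges pointwise to a continuous
function, hence locally uniformly. By unitarity,
\begin{equation}\label{equi}
\|(W_{\la_n}(t_n,0)-1)I\|\to0\qquad\text{whenever }\la_n\to0,\ t_n\to0 .
\end{equation}

Suppose that $M(\infty)=\infty$. The function $t^{-1}\|D_2([0,t])I\|$ is
continuous and at most $Ct$. Let $\tau_n$ be a point where it attains its
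maximum $M_n$ on $(0,n]$. Then $M(\tau_n)=M_n\to\infty$ and $\tau_n\to\infty$.
Put
\[
\theta=\frac1{4C_0^2},\qquad\la_n^2=\frac\theta{M_n\tau_n},\qquad
t_n=\la_n^2\tau_n=\frac\theta{M_n}.
\]
The part of $(W_{\la_n}(t_n,0)-1)I$ with an even number of particles is
$\sum_{p\ge1}\la_n^{2p}D_{2p}([0,\tau_n])I$. The first term has norm exactly
$\theta$. By Theorem \ref{thm:dyson}, the others contribute at most
$\sum_{p\ge2}(C_0\theta)^p\le\theta/2$. This contradicts \eqref{equi}.
\end{proof}

Both 2) and 3) include \eqref{decay}. So under either statement we have
\eqref{Xbound} and, by \eqref{mubound}, the linear bound. Since
$I^*X_n^\la=I^*X_n^\la P_{\le n}$, the series
\[
\sum_nz^nX_n^\la([s,t])I,\qquad\sum_nz^nI^*X_n^\la([s,t])
\]
are analytic and bounded near $z=0$, uniformly in $\la$. For $z>0$ they equal
$W_{z\la}(z^2t,z^2s)I$ and $I^*W_{z\la}(z^2t,z^2s)$. Replace $(\la,t,s)$ by
$(z\la,z^2t,z^2s)$ in \eqref{davies}, \eqref{duemcke} or \eqref{decay}. By
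Vitali's theorem, each of these limits, if true, holds separately for every
Taylor coefficient in $z$. In particular, \eqref{decay} gives
\begin{equation}\label{orders}
I^*X_2^\la([0,1])I\to-\iu\Upsilon,\qquad
I^*X_4^\la([0,1])I\to-\tfrac12\Upsilon^2 .
\end{equation}

\emph{Proof of \textup{2)$\Rightarrow$3)}.}
Take the coefficient of $z^2$ in \eqref{duemcke}. The cases $s=0$ and $t=0$
give the limits of the terms containing $X_2^\la$. Subtracting these terms,
here and in the coefficient of $z^2$ in \eqref{davies}, we find
\begin{align*}
F^\la([0,t])^*SF^\la([-s,0])&\to0,\\
F^\la([0,t])^*SF^\la([0,t])&\to t\big(L(S)-\iu\Upsilon^*S+\iu S\Upsilon\big).
\end{align*}
Let $\om_i=\om_j$. Then $\langle F_i^\la(\De)|F_j^\la(\De')\rangle$ is
additive in each interval and invariant under joint translations. Since $S$ is
arbitrary, it tends to $0$ for adjacent intervals, and to a constant multiple
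of $|\De|$ for $\De=\De'$. By additivity \eqref{white} follows, and Lemma
\ref{lem:C1} gives (C1).

\emph{Proof of \textup{3)$\Rightarrow$4)}.}
Lemma \ref{lem:C2} and \eqref{orders} give (C2) and $\Upsilon=\Upsilon(0)$. By
Lemma \ref{lem:C3}, it remains to prove \eqref{nopairs}.

Observe first that, if $\De'$ does not overlap $\De$, then for any $\De''$
\begin{equation}\label{cross}
Q^\la_\De\big(F_i^\la(\De'),F_j^\la(\De'')\big)\to0 .
\end{equation}
Indeed, divide $\De$ into $m$ equal parts. The integrals over the squares
$\De_l\times\De_{l'}$, $l<l'$, tend to $0$ by \eqref{white}. The sum over the
$m$ remaining triangles is small for large $m$ by Lemma \ref{lem:Q} 3).

Now let $\De=[0,1]$, fix $m$, and write $c_l=I^*X_2^\la(\De_l)I$,
$y_l=P_2X_2^\la(\De_l)I$. Both have norm at most $M(\infty)/m$. We evaluate
$I^*X^\la_{4,m}(\De)I$ by the Wick theorem as $\la\to0$. There are three kinds
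of terms, and in each term the factors belong to different intervals $\De_l$.
\begin{itemize}
\item Four factors $X_1^\la$. These terms tend to $0$ by \eqref{white}.
\item One factor $X_2^\la(\De_l)$ and two factors $X_1^\la$. If the latter two
are paired, we get the bounded matrix $c_l$ and a scalar product that tends to
$0$ by \eqref{white}. Otherwise each of them is paired with a field of
$X_2^\la(\De_l)$, and \eqref{cross} applies.
\item Two factors $X_2^\la$. By \eqref{adj}, for $l<l'$,
\[
I^*X_2^\la(\De_{l'})X_2^\la(\De_l)I
=c_{l'}c_l-y_{l'}^*y_l-\big(a^*(F^\la(\De_{l'}))^2I\big)^*y_l .
\]
The last term tends to $0$ by \eqref{cross}, and
$c_{l'}c_l\to-m^{-2}\Upsilon^2$ by \eqref{clim}.
\end{itemize}
Altogether,
\[
I^*X^\la_{4,m}(\De)I=-\frac{m-1}{2m}\Upsilon^2-\sum_{l<l'}y_{l'}^*y_l+o(1).
\]
Compare this with \eqref{orders}, using Lemma \ref{lem:euler}. We obtain
$\limsup_\la\|\sum_{l<l'}y_{l'}^*y_l\|\le Cm^{-1/2}$. Hence
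\[
\limsup_\la\Big\|\sum_ly_l\Big\|^2\le\frac{M(\infty)^2}m+2Cm^{-1/2}.
\]
With $r=1/(m\la^2)$ this gives \eqref{nopairs}. The four statements are
therefore equivalent.

Finally, suppose that the limit holds for given data and a given scaling
family. Then \eqref{decay} holds with the given $\Upsilon$, so
$\Upsilon=\Upsilon(0)$. For short $\De=[s,t]$, \eqref{Xbound} gives
$P_1W_\la(t,s)I=-\iu F^\la(\De)+O(|\De|^{3/2})$, uniformly in $\la$. By
\eqref{goal} and \eqref{onepart},
\[
\limsup_\la\|F^\la(\De)-J_\la(\chi_\De\otimes\nu)\|\le C|\De|^{3/2}.
\]
The left side is subadditive in $\De$. Dividing an arbitrary interval into
many equal parts, we see that it vanishes. This is \eqref{adapted}. \qed

\subsection{Proof of Theorem \ref{thm:local} -- regular Bohr frequencies}

For a pair $i,j$, consider on $\caH_\res\otimes\caH_\res$ the operators
$x=(H_\res-\om_j)\otimes1$ and $x'=1\otimes(H_\res-\om_i)$. Then
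$\Pi(\delta,\eta)=\sqrt2\sum_{ij}E_iE_j\otimes|\Sym\zeta_{ij}\rangle$, where
\begin{gather}
\zeta_{ij}:=\delta(\iu\delta-x-x')^{-1}(\iu\eta-x)^{-1}\phi_j\otimes\phi_i,
\nonumber\\
\|\zeta_{ij}\|^2=\iint\frac{\delta^2}{\delta^2+(x+x')^2}\,
\frac{\mu_j(\d x)\,\mu_i(\d x')}{\eta^2+x^2}.\label{zeta}
\end{gather}

\begin{lemma}\label{lem:bdd}
Assume \eqref{linear}, and let one of $\mu_i,\mu_j$ have a bounded density on
$[-2r_0,2r_0]$. Then, as $\eta\to0$ and $\delta/\eta\to0$,
\[
\zeta_{ij}\to\iu\,1_{\{x+x'=0,\ |x|>r_0\}}\,x^{-1}\phi_j\otimes\phi_i .
\]
Only the pure point parts of $\phi_j$ and $\phi_i$ contribute to this limit.
\end{lemma}

\begin{proof}
On $|x|>r_0$ we use dominated convergence. We show that the region
$|x|\le r_0$ contributes $O(\delta/\eta)$ to \eqref{zeta}. If $\mu_i$ has a
bounded density, the integral over $x'$ is at most $C\delta$, while
$\int(\eta^2+x^2)^{-1}\mu_j(\d x)\le C/\eta$ by \eqref{linear}. If $\mu_j$ has
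a bounded density, the integral over $x$ is bounded by a convolution of two
Poisson kernels, that is, by
\[
C\,\frac\delta\eta\,\frac{\delta+\eta}{(\delta+\eta)^2+x'^2}.
\]
Its integral against $\mu_i$ is at most $C\delta/\eta$ by \eqref{linear}. The
last claim holds because, by Fubini's theorem, only pairs of atoms give mass
to the line $x+x'=0$.
\end{proof}

Under Assumption \ref{ass}, each $\phi_j$ is represented near $\om_j$ by a
function $v_j$ continuous at $\om_j$. So (C1) holds, with
$\gamma_{ij}=\langle b_i|b_j\rangle$ and $b_j=\sqrt{2\pi}\,v_j(\om_j)$. The
operator $\nu$ of \eqref{standard} is $\sum_jE_j\otimes|b_j\rangle$.

Choose $r_0$ so small that Lemma \ref{lem:bdd} applies to all pairs, and that
$H_\res$ has no eigenvalue within distance $r_0$ of $\caF$. Let
$V_{\mathrm p}$ be the part of $V$ in the pure point subspace of $H_\res$. Then
\[
\Pi(\delta,\eta)\to\Pi_0:=-\iu\sum_k1_{\{k\}}(H_0)\,a^*(V_{\mathrm p})
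(k-H_0)^{-1}V_{\mathrm p}1_k .
\]
Now $\Pi_0=0$ if and only if $1_{k'}I^*a(f)a(f')\Pi_01_k=0$ for all $k,k'$ and
all eigenvectors $f,f'$. This matrix vanishes unless
$\epsilon+\epsilon'=k-k'$, in which case it is $-\iu$ times the left side of
\eqref{eigen}. Thus (C3) is equivalent to \eqref{eigen}.

For $J_\la$ as in \eqref{standard}, the $\om_j$-component of
$J_\la^*F_j^\la(\De)$ equals $\sqrt{2\pi}\chi_\De(x)v_j(\om_j+\la^2x)$ when
$\om_j+\la^2x\in O_{\om_j}$. It converges locally uniformly to
$\chi_\De(x)b_j$. The other components tend to $0$, because $F_j^\la(\De)$ is
resonant at $\om_j$. With \eqref{white} this gives \eqref{weakJ}, hence
\eqref{adapted}. The result now follows from Theorem \ref{thm:main} and
\eqref{clim}. \qed

\subsection{Proof of Theorem \ref{thm:ae} -- almost all energy levels}

\begin{lemma}\label{lem:marc}
Let $\sigma,\sigma'$ be finite positive measures on $\bbR$ with no common
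atom. For almost every $\xi\in\bbR$,
\[
\iint\frac{\delta^2}{\delta^2+(x-x')^2}\,
\frac{\sigma(\d x)\,\sigma'(\d x')}{\eta^2+(x-\xi)^2}\to0
\qquad\text{as }\eta\to0,\ \delta/\eta\to0 .
\]
\end{lemma}

\begin{proof}
Let $A_n$ be the set of $\xi$ such that
$(\sigma+\sigma')((\xi-r,\xi+r))\le2nr$ for all $r>0$. These sets are closed,
and by Lebesgue's differentiation theorem they cover almost all of $\bbR$. Fix
a nonempty $A_n$, and let $\varrho(x)$ be the distance from $x$ to $A_n$. Then
$\sigma'((x-r,x+r))\le2n(r+\varrho(x))$. Integrating over level sets, we get
\[
q_\delta(x):=\Big(\int\frac{\delta^2\,\sigma'(\d x')}{\delta^2+(x-x')^2}
-\pi n\delta\Big)_+\le2n\varrho(x).
\]
In the same way, $\int(\eta^2+(x-\xi)^2)^{-1}\sigma(\d x)\le\pi n/\eta$ for
$\xi\in A_n$. For such $\xi$ the double integral is therefore at most
\[
\pi^2n^2\frac\delta\eta
+\int_{\varrho>0}\frac{q_\delta(x)}{(x-\xi)^2}\,\sigma(\d x).
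\]
As $\delta\to0$, $q_\delta(x)\to\sigma'(\{x\})$, which is $0$ for
$\sigma$-almost all $x$. Since $\int_{A_n}\varrho(x)(x-\xi)^{-2}\d\xi\le2$,
the Marcinkiewicz integral
$\int_{\varrho>0}\varrho(x)(x-\xi)^{-2}\sigma(\d x)$ is finite for almost all
$\xi\in A_n$. Dominated convergence completes the proof.
\end{proof}

Choose each $w_p$ in the range of one of the projections $p_a$. Then the
$\phi_j$ do not depend on $k=(k_1,\dots,k_d)$. We may assume that the $k_a$
are distinct. Consider the measures
$\langle\phi_i|1_{\d x}(H_\res)\phi_j\rangle$. By the theorems of Lebesgue and
Fatou, at almost every point their distribution functions are differentiable
and their Borel transforms have finite boundary values. For almost every $k$
this is the case at all nonzero Bohr frequencies. At the frequency $0$ only
$V_0$ enters, and hypothesis 1) applies. So (C1), (C2) and \eqref{linear} hold
for almost every $k$.

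To prove (C3), let $E_iE_j\ne0$, where $j$ leads from level $a$ to level $b$,
and $i$ from $b$ to $c$. Let $\sigma$ be the spectral measure of $H_\res$ in
$\phi_j$, and $\sigma'$ that of $k_a-k_c-H_\res$ in $\phi_i$. These measures
have no common atom: for $a=c$ by hypothesis 2), and for $a\ne c$ after
excluding countably many values of $k_a-k_c$.

If $b\in\{a,c\}$, one of $\mu_i,\mu_j$ has a bounded density near $0$, and
Lemma \ref{lem:bdd} gives $\zeta_{ij}\to0$. If $b\notin\{a,c\}$, then
\eqref{zeta} is the integral of Lemma \ref{lem:marc} with $\xi=k_a-k_b$, and
$\sigma,\sigma'$ do not depend on $k_b$. So $\zeta_{ij}\to0$ for almost every
$k_b$. The exceptional set of $k$ is Borel, because \eqref{zeta} is continuous
in $(k,\delta,\eta)$. By Fubini's theorem it is a null set. \qed

\subsection{Proof of Proposition \ref{prop:ex}}

In all three examples $H_\res$ is multiplication by $x$ on $L^2(\bbR)$. In the
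first and the third, $\caK=\bbC^3$ has a basis $w_0,w_1,w_3$ with $Kw_k=kw_k$.

\emph{Only \textup{(C1)} fails.} Let
$V=\big(|w_1\rangle\langle w_3|+|w_0\rangle\langle w_3|\big)
\otimes|1_{[2,3]}\rangle$. The two nonzero $\mu_j$ are the Lebesgue measures
on $[0,1]$ and on $[-1,0]$, so (C1) fails. Their sum is the Lebesgue measure
on $[-1,1]$, so (C2) holds. Finally $\Pi=0$, because $Vw_0=Vw_1=0$.

\emph{Only \textup{(C2)} fails.} Let $\caK=\bbC$ and $V=|\phi\rangle$ with
$\phi(x)=1_{(0,1/2)}(x)|\log x|^{-1/2}$. Theorem \ref{thm:local} gives (C1)
and (C3), whereas $\operatorname{Re}\Upsilon(\eta)\to-\infty$.

\emph{Only \textup{(C3)} fails.} Let $\phi\ge0$ and $V$ be given by
\begin{gather*}
\phi(x)^2=\sum_{n\ge2}n^{-1/2}4^n\,1_{[2^{-n},\,2^{-n}+8^{-n}]}(|x|),\\
V=|w_1\rangle\langle w_3|\otimes|\phi(\cdot-2)\rangle
+|w_0\rangle\langle w_1|\otimes|\phi(\cdot-1)\rangle .
\end{gather*}
Both nonzero $\mu_j$ equal $\mu=\phi^2\d x$. This measure is even, and
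$\mu([-r,r])=o(r)$. So (C1) and (C2) hold, with $\Phi_\om=0$ and
$\Upsilon(0)=0$. The two form factors have disjoint supports, hence
$\|\Pi(\delta,\eta)\|^2$ equals \eqref{zeta} with $\mu_i=\mu_j=\mu$.

Take $\eta=4^{-N}$ and $\delta=8^{-N}$. Let $N\le n\le2N$, and let $x$ and
$-x'$ lie in $[2^{-n},2^{-n}+8^{-n}]$, an interval of $\mu$-measure
$n^{-1/2}2^{-n}$. Then $|x+x'|\le\delta$ and $\eta^2+x^2\le5\cdot4^{-n}$.
Therefore
\[
\|\Pi(8^{-N},4^{-N})\|^2\ge\frac1{10}\sum_{n=N}^{2N}\frac1n
\ge\frac{\log2}{10},
\]
and (C3) fails. \qed

\medskip
In the last example the golden rule predicts that nothing happens on the time
scale $\la^{-2}$. By Theorem \ref{thm:main}, $I^*W_\la(t,0)I$ nevertheless
does not converge to $1$, nor to any other semigroup $\e^{-\iu t\Upsilon}$.

\end{document}
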